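\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\TT{\mathbb{T}}

\title{The Triangular Lattice Maximizes the Number of\\ Connected Spanning Subgraphs of a Planar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the largest number of connected spanning subgraphs of a planar graph on $n$ vertices. It is $\Theta(\sigma^n)$, where $\sigma\approx 7.87$ is the growth constant of the triangular lattice. More generally, if every edge operates with probability $p\geq 1/2$, the largest all-terminal reliability of a planar graph is $\Theta(\rho(p)^n)$, where $\rho(p)$ is the reliability per vertex of this lattice. In an optimal graph all but a bounded number of vertices have degree six. The proof needs no closed formula for $\rho(p)$. As a by-product, the upper bound on the number of forests in a planar graph drops from about $6.49^n$ to $O(5.5451^n)$.
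\end{abstract}

\section{Introduction}

Let every edge of a graph $G$ operate independently with probability $p$ and fail with probability $q=1-p$. The probability $R(G,p)$ that the operating edges connect all vertices is the \emph{all-terminal reliability} of $G$. It is the generating function of the connected spanning subgraphs. If $G$ has $m$ edges, then $2^mR(G,1/2)$ is their number, and the lowest coefficient of $R(G,p)$ counts the spanning trees. Finding the most reliable graphs in a given class is a classical problem of network design~\cite{boesch,bchb}.

We study this problem for simple planar graphs. Let $R_n(p)$ be the largest reliability, and $C(n)$ the largest number of connected spanning subgraphs, of a planar graph with $n$ vertices. Adding an edge increases both quantities, so the maxima are attained by triangulations and $C(n)=2^{3n-6}R_n(1/2)$.

The question belongs to a family of extremal problems that arise in counting plane geometric graphs and in embedding polytopes on small grids: how many subgraphs of a given kind can a planar graph have? Aichholzer \emph{et al.}~\cite{aich} collect bounds for spanning trees, forests, Hamiltonian cycles and connected subgraphs, the last one being about $7.90^n$. For spanning trees, Rib\'o and Rote obtained the lower bound $5.0295^n$ from the triangular lattice~\cite{ribo}. Buchin and Schulz~\cite{bs} proved the upper bound $O(5.2852^n)$ and derived from it a bound of about $6.49^n$ for forests. The optimal solutions of their linear programs again point to the lattice. For the lattice itself, the transfer matrix computations of Chang and Shrock~\cite{cs} indicate a growth constant between $7.861$ and $7.867$ for connected subgraphs, and close to $5.49$ for forests. No closed form is known for either.

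The upper bounds in~\cite{bs} inspect neighborhoods of bounded radius. They therefore stay above the lattice value, which depends on neighborhoods of every radius. A sharp bound has to overcome two difficulties. First, a triangulation can have almost all degrees equal to six and still differ from the lattice everywhere, because it may consist of thin tubes. Second, a vertex of degree other than six influences the graph at all distances, and this influence must be bounded in total.

\paragraph{Overview.}
In Section~\ref{sec:arcs} every vertex chooses a random set of outgoing arcs. The obstructions to connectivity are then events that are either independent or mutually exclusive, as the cycles in the outgoing edge approach of~\cite{bs} are. Consequently $-\log R$ is a series with nonnegative terms (Section~\ref{sec:traps}). We deduce that unrolling a tube cannot decrease the reliability per vertex (Section~\ref{sec:covers}). This allows us to copy the entire series of the lattice into an arbitrary triangulation, losing only the terms that run into a vertex of degree other than six (Section~\ref{sec:copy}). Section~\ref{sec:charging} pays for this loss by convexity and Euler's formula, provided that one lattice constant is small enough. Section~\ref{sec:lattice} bounds this constant with the help of the Ising model and supplies the matching lower bound. No computer search is involved.

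\paragraph{Results.}
Let $\rho(p)$ be the reliability per vertex of the triangular lattice, defined in~\eqref{eq:rho} below, and let $\sigma=8\rho(1/2)$. We prove that
\[
R_n(p)=\Theta(\rho(p)^n)\quad\text{for } 1/2\le p<1,\qquad\text{and in particular}\qquad C(n)=\Theta(\sigma^n).
\]
Every vertex of degree other than six costs a constant factor in the upper bound, so optimal graphs have boundedly many such vertices (Theorem~\ref{thm:main}). We also show that a planar graph has $O(5.5451^n)$ forests. The base is about one percent above the numerical value for the lattice. We do not obtain the exact constants for forests or for spanning trees.

\section{The outgoing arc approach}\label{sec:arcs}

Let $A$ be a finite set of vertices of a graph $G$, and call all other vertices \emph{roots}. We write $P(A)=P_G(A)$ for the probability that every vertex of $A$ is joined to some root by operating edges. Thus $R(G,p)=P(V-r)$ for any vertex $r$. The degree of $v$ is $d_v$, and $\partial S$ is the set of edges with exactly one end in $S$.

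Replace every edge by two opposite arcs, and open each arc independently with probability $p$. Then $P(A)$ is also the probability that every vertex of $A$ has an open directed path to a root~\cite{mcd}. Indeed, grow the set of vertices known to reach a root by testing, one at a time, edges that join a new vertex to this set. Each edge is tested at most once and in one direction only, so the process has the same law in both models.

\subsection{The dependencies of traps}\label{sec:traps}

A nonempty set $T\subseteq A$ is a \emph{trap} if it is strongly connected by open arcs and no open arc leaves it. Let $\pi(T)$ be the probability of this event. All vertices reach a root if and only if there is no trap. The events of disjoint sets are independent, and two distinct sets that intersect cannot both be traps. This structure underlies the cluster-popping algorithm of Gorodezky and Pak~\cite{gp} and its analysis by Guo and Jerrum~\cite{gj}.

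Suppose that $P(A)>0$. Condition on the event that every vertex of $A$ has an open outgoing arc, which rules out traps of size one. Inclusion--exclusion gives
\begin{equation}\label{eq:Z}
P(A)=Z(A)\prod_{v\in A}(1-q^{d_v}),\qquad
Z(A)=\sum_{\{T_1,\dots,T_k\}}(-1)^k\prod_{i}z(T_i),\qquad
z(T)=\frac{\pi(T)}{\prod_{v\in T}(1-q^{d_v})}.
\end{equation}
The sum runs over families of pairwise disjoint connected subsets of $A$ with at least two vertices each.

We use Penrose's form of the Mayer expansion (\cite{penrose}, see also~\cite{ss}). It assigns to every tree $\tau$ on $\{1,\dots,k\}$ a set $X(\tau)$ of non-edges of $\tau$, which depends only on $\tau$. Call $(T_1,\dots,T_k;\tau)$, with $k\ge1$, a \emph{cluster} in $A$ if the $T_i$ are connected subsets of $A$ with at least two vertices, and
\[
T_i\cap T_j\neq\emptyset\ \text{ for } ij\in\tau,\qquad T_i\cap T_j=\emptyset\ \text{ for } ij\in X(\tau).
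\]
Its \emph{weight} is $\frac1{k!}\prod_i z(T_i)$. Penrose's identity states that $-\log Z(A)$, as a formal power series in the $z(T)$, is the total weight of the clusters in $A$. The following consequence goes back to Shearer~\cite{shearer} and to Scott and Sokal~\cite{ss}.

\begin{lemma}\label{lem:series}
If $P(A)>0$, the total weight of the clusters in $A$ converges to $-\log Z(A)$. In particular, $Z(A)$ is decreasing in $A$ and in the weights $z(T)$, and $Z(A-v)/Z(A)$ is increasing in $A$. For distinct $u,v\in A$,
\begin{equation}\label{eq:super}
P(A)\,P(A-u-v)\le P(A-u)\,P(A-v).
\end{equation}
\end{lemma}

\begin{proof}
Multiply all $z(T)$ by $s$. The resulting polynomial is the conditional expectation of $(1-s)^{\#\text{traps}}$, so it is positive on $[0,1]$. Its negative logarithm has nonnegative Taylor coefficients. By Pringsheim's theorem the radius of convergence exceeds $1$. The monotonicity claims follow term by term. The logarithm of the ratio of the right side of~\eqref{eq:super} to the left side is the weight of the clusters that cover both $u$ and $v$.
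\end{proof}

Inequality~\eqref{eq:super} is trivially true when $P(A)=0$.

\subsection{Passing to covers}\label{sec:covers}

The next proof follows an argument by which Borb\'enyi, Csikv\'ari and Luo~\cite{bcl} derived a covering inequality for forests from a negative correlation hypothesis. If only edges at roots are processed, then \eqref{eq:super} is all that is needed.

\begin{lemma}\label{lem:cover}
Let $\tilde G$ be a two-sheeted cover of a finite graph $G$, and let $\tilde A$ be the preimage of $A$. Then $P_{\tilde G}(\tilde A)\ge P_G(A)^2$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $A$ is empty, or if no edge joins $A$ to a root, there is nothing to prove. Otherwise let $e$ join $u\in A$ to a root, and let $u_1,u_2$ be the lifts of $u$. Let $P'$ refer to $G-e$, and $\tilde P'$ to $\tilde G$ without the two lifts of $e$. By~\eqref{eq:super} and induction,
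\begin{align*}
P_{\tilde G}(\tilde A)&=q^2\tilde P'(\tilde A)+pq\bigl(\tilde P'(\tilde A-u_1)+\tilde P'(\tilde A-u_2)\bigr)+p^2\tilde P'(\tilde A-u_1-u_2)\\
&\ge\Bigl(q\,\tilde P'(\tilde A)^{1/2}+p\,\tilde P'(\tilde A-u_1-u_2)^{1/2}\Bigr)^2
\ \ge\ \bigl(qP'(A)+pP'(A-u)\bigr)^2=P_G(A)^2.\qedhere
\end{align*}
\end{proof}

Any finite set of nontrivial elements of a free group stays nontrivial in some quotient that is a finite $2$-group. The corresponding regular cover is a tower of two-sheeted covers. So in a graph or surface with free fundamental group, finitely many non-contractible closed walks can all be opened up by a cover to which Lemma~\ref{lem:cover} applies repeatedly.

\subsection{Copying the lattice into a triangulation}\label{sec:copy}

From now on $0<q\le 1/2$. Let $\TT$ be the triangular lattice. For a finite connected $T\subset\TT$ let $\bar T$ be $T$ together with its \emph{holes}, the finite components of $\TT-T$. We sum over the translation classes of clusters in $\TT$, with $w$ denoting the weight, and put
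\[
\psi=\sum w,\qquad M=\sum w\cdot\bigl(|\bar T_1|+\dots+|\bar T_k|\bigr).
\]
Clearly $\psi\le M/2$. In Section~\ref{sec:lattice} we prove that
\begin{equation}\label{eq:M}
M\le 0.0051\,(2q)^5 .
\end{equation}
By Lemma~\ref{lem:series}, as $A$ runs through growing regular hexagons in $\TT$,
\begin{equation}\label{eq:rho}
P(A)^{1/|A|}\longrightarrow \rho(p):=(1-q^6)e^{-\psi}.
\end{equation}

A cluster is \emph{trivial} if $k=1$ and $T_1$ is an edge. An edge whose ends have degrees $d$ and $d'$ has weight
\begin{equation}\label{eq:edge}
\frac{p^2q^{d+d'-2}}{(1-q^d)(1-q^{d'})}.
\end{equation}
Let $\zeta$ be this value for $d=d'=6$, so that $p^2q^{10}\le\zeta\le p^2q^6/15$. The trivial clusters contribute $3\zeta$ to $\psi$ and $6\zeta$ to $M$. A vertex of a triangulation is a \emph{defect} if its degree is not six.

\begin{lemma}\label{lem:copy}
Let $G$ be a triangulation with $m$ edges, let $A$ be its set of vertices of degree six, and let $D$ be the sum of the degrees of its defects. The nontrivial clusters in $A$ have total weight at least
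\[
\frac m3(\psi-3\zeta)-\frac D6(M-6\zeta).
\]
\end{lemma}

\begin{proof}
Fix a finite set of translation classes of nontrivial clusters in $\TT$. Let $\ell$ exceed $2\sum_i|\bar T_i|$ for each of them.

\emph{The cover.} Make every face of $G$ an equilateral triangle and remove the defects. The result is an oriented flat surface with free fundamental group. A walk in $A$ can be unfolded into $\TT$, and a contractible closed walk has trivial holonomy: it unfolds to a closed walk and preserves directions. Cut every edge from $A$ to a defect at its midpoint, and regard the midpoint as a root. Now take a tower of two-sheeted covers of the surface, with $N$ sheets in total, in which no non-contractible closed walk of length at most $\ell$ in $A$ lifts to a closed walk. Then
\begin{equation}\label{eq:hol}
\text{every closed walk of length at most $\ell$ in $\tilde A$ has trivial holonomy.}
\end{equation}
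By Lemma~\ref{lem:cover} we have $-\log Z(A)\ge-\frac1N\log Z(\tilde A)$. The trivial clusters contribute equally to both sides. It therefore suffices to find enough nontrivial clusters in $\tilde A$.

\emph{Copying one cluster.} Consider a representative $(T_1,\dots,T_k;\tau)$ of one of the fixed classes. Take disjoint copies of spanning trees of the sets $\bar T_i$. For each $ij\in\tau$, glue the $i$th to the $j$th at one vertex of $T_i\cap T_j$. This gives a tree $\Theta$ with at most $\sum_i|\bar T_i|$ vertices and a map to $\TT$. Fix a base vertex of $\Theta$.

A \emph{dart} is a vertex together with an incident edge. A dart at a vertex of $A$ determines a \emph{frame}, that is, an orientation-preserving identification of the six lattice directions with the edges at this vertex. Start at one of the $2m$ darts of $G$ and map $\Theta$ into $G$ outwards from the base vertex, following the lattice directions and carrying the frame along. The attempt \emph{fails} if some vertex of $\Theta$ lands on a defect. Suppose a given vertex of $\Theta$ is the first on its path from the base to do so. The dart by which we arrive at the defect determines the starting dart, since the steps can be retraced. Hence at most $D\sum_i|\bar T_i|$ attempts fail.

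In a successful attempt all edges inside each $\bar T_i$ are mapped to edges, compatibly with the frames. Indeed, all bounded faces of the graph induced on $\bar T_i$ are triangles. So its non-tree edges can be added in an order in which each one completes a triangle, and the corresponding triangle is present in $G$.

Each successful attempt has $N$ lifts to the cover. Fix one, and let $T_i'$ be the image of $T_i$. By~\eqref{eq:hol}, two vertices of $\Theta$ with the same image in $\tilde A$ have the same position in $\TT$ and carry the same frame. Thus $T_i\to T_i'$ is a bijection that preserves edges and degrees, which gives $z(T_i')\ge z(T_i)$. Moreover, $T_i'$ meets $T_j'$ if $ij\in\tau$, and it misses $T_j'$ whenever $T_i$ misses $T_j$. So $(T_1',\dots,T_k';\tau)$ is a nontrivial cluster in $\tilde A$, of at least the original weight.

\emph{Multiplicity.} A cluster in $\tilde A$ arises at most six times. Fix a vertex of $T_1'$ and one of the six frames at it. By~\eqref{eq:hol}, unfolding the connected set $\bigcup_iT_i'$ from this frame recovers the lattice cluster up to translation, and with it the lifted starting dart.

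Consequently the nontrivial clusters in $\tilde A$ weigh at least $\frac N6\sum w\cdot(2m-D\sum_i|\bar T_i|)$, where the sum is over the fixed classes. Divide by $N$ and let these classes exhaust all nontrivial ones.
\end{proof}

\subsection{Charging the loss to the degrees}\label{sec:charging}

\begin{lemma}\label{lem:upper}
Assume~\eqref{eq:M}. Every triangulation $G$ with $n\ge4$ vertices satisfies
\[
R(G,p)\le\frac65\,\rho(p)^n\exp\Bigl(-\frac{q^5}{1200}\sum_v|d_v-6|\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\mu(d)=-\log(1-q^d)=\sum_{j\ge1}q^{jd}/j$. Then
\begin{equation}\label{eq:convex}
\mu(d)-2\mu(d+1)+\mu(d+2)\ge p^2q^d.
\end{equation}
Choose a root $r$ of degree at most five. By~\eqref{eq:Z} and Lemma~\ref{lem:series}, $-\log R$ is $\sum_{v\ne r}\mu(d_v)$ plus the weight of all clusters in $V-r$.

We first estimate the trivial clusters. Let $h(d)$ be $-1$, $0$, $1$, $2$ for $d\le5$, $d=6$, $d=7$, $d\ge8$, respectively. The weight~\eqref{eq:edge} is at least $\zeta(1-h(d)-h(d'))$. This holds because lowering a degree at least doubles the weight, and because the degrees $(5,7)$ give weight at least $\zeta$. The edges at $r$ are not available, and their share of this lower bound is at most $15\zeta$. So the trivial clusters weigh at least $\zeta(m-\sum_vd_vh(d_v)-15)$. We add Lemma~\ref{lem:copy} and use $m/3=n-2$ to get
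\begin{equation}\label{eq:phi}
-\log R\ \ge\ \sum_v\phi(d_v)+(n-2)\psi-\mu(3)-15\zeta,
\qquad
\phi(d)=\begin{cases}
\mu(d)-dM/6+2d\zeta,&d\le5,\\
\mu(6),&d=6,\\
\mu(7)-7M/6,&d=7,\\
\mu(d)-dM/6-d\zeta,&d\ge8.
\end{cases}
\end{equation}

Let $\lambda_-=\phi(5)-\phi(6)$ and $\lambda_+=\phi(6)-\phi(7)>0$. By~\eqref{eq:convex} and~\eqref{eq:M},
\[
\lambda_--\lambda_+\ge p^2q^5+10\zeta-2M\ge q^5\bigl(p^2(1+10q^5)-0.3264\bigr).
\]
The function $(1-q)^2(1+10q^5)$ decreases on $[0,1/2]$, because $50q^4(1-q)<2$ there. Its value at $1/2$ is $0.328125$. Hence $\lambda_--\lambda_+\ge q^5/600$.

The other degrees are no better. For $d\le5$, convexity of $\mu$ gives
\[
\phi(d)\ge\phi(5)+(5-d)\bigl(\mu(4)-\mu(5)+M/6-2\zeta\bigr).
\]
The last bracket exceeds $\lambda_-$ by at least $p^2q^4+M-12\zeta>0$. For $d\ge8$ we use $d\le8(d-7)$ and obtain
\[
\phi(d)\ge\phi(7)-(d-7)\bigl(\mu(7)-\mu(8)+M/6+8\zeta\bigr).
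\]
Here the last bracket is smaller than $\lambda_+$ by at least $p^2q^6+M-8\zeta>0$. So for every $d\ge3$,
\[
\phi(d)\ge\mu(6)+\frac{\lambda_-+\lambda_+}2\,(6-d)+\frac{q^5}{1200}\,|d-6|.
\]
We insert this in~\eqref{eq:phi} and use $\sum_v(6-d_v)=12$. The lemma follows from $2\psi+\mu(3)+15\zeta<0.15<\log(6/5)$.
\end{proof}

\section{Estimates on the lattice}\label{sec:lattice}

An \emph{island} is a finite connected set $S\subset\TT$ that contains the origin $0$ and has no holes. The edges of $\partial S$ are dual to a cycle of the honeycomb lattice. We write $L=L(S)=|\partial S|$ for its length, $c_v$ for the number of edges of $\partial S$ at a vertex $v$, and $b=b(S)$ for the number of \emph{boundary vertices}, those $v\in S$ with $c_v>0$.

Two consecutive edges of $\partial S$ share either their inner or their outer end, and the dual cycle turns by $60^\circ$ towards the shared end. The total turn is $360^\circ$. For $|S|\ge2$ the cyclic sequence $\partial S$ therefore splits into $L/2-3$ maximal runs with a common inner end, and also into $L/2+3$ maximal runs with a common outer end. In particular $b\le L/2-3$. For every island the boundary vertices form a connected set, and at most $L$ vertices of $\TT$ have $c_v>0$.

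An island with $L\le14$ has at most four boundary vertices and hence no other vertices. These \emph{small} islands are $\{0\}$, which has $L=6$, and those in Table~\ref{tbl:small}. All other islands are called \emph{large}. We bound sums over them by a reversed Peierls argument.

\begin{lemma}\label{lem:ising}
We have $\sum_{S}2^{-L(S)}<0.039$ and $\sum_{S\text{ large}}0.4774^{L(S)}<0.00281$.
\end{lemma}

\begin{proof}
Consider the plus state of the Ising model on $\TT$ in which an edge with unequal spins has weight $y$, where $u=y^2<1/3$. Let $\eta$ be the probability that the origin has spin minus. The spontaneous magnetization is known exactly~\cite{potts,steph}:
\[
1-2\eta=\Bigl(1-\frac{16u^3}{(1-u)^3(1+3u)}\Bigr)^{1/8}.
\]
By the Edwards--Sokal coupling~\cite{grc}, the origin lies in an infinite plus component with probability at least $1-2\eta$.

For an island $S$, consider the event that all ends of $\partial S$ are plus and that a plus path in $S$ joins $0$ to a boundary vertex. By the FKG inequality it has probability at least $(1-\eta)^L(1-2\eta)$. For a small island the last factor can be omitted, since $0$ is itself a boundary vertex. Flipping all spins in $S$ multiplies the probability by $y^L$. After the flip the origin is minus, and $S$ is its minus component with the holes filled in. The flipped events are therefore disjoint. For $0\le x\le(1-\eta)y$ this gives
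\[
\sum_{S\text{ small}}x^{L}+(1-2\eta)\sum_{S\text{ large}}x^{L}\le\eta .
\]
For $y=0.52$ we have $\eta<0.036$ and $(1-\eta)y>1/2$, which gives the first claim. For $y=0.4873$ we have $\eta<0.0203$ and may take $x=0.4774$. The small islands then contribute $x^6+6x^{10}+6x^{12}+39x^{14}>0.01761$, and $(0.0203-0.01761)/0.959<0.00281$.
\end{proof}

\begin{lemma}\label{lem:M}
Inequality~\eqref{eq:M} holds for $0<q\le1/2$.
\end{lemma}

\begin{proof}
Put $t=2q\le1$. Throughout, $A$ runs through growing regular hexagons centered at $0$. Applying $z(T)\,\partial/\partial z(T)$ to the series of Lemma~\ref{lem:series} counts each cluster once for every occurrence of $T$. The result is
\[
\nu_A(T)=z(T)\,\frac{Z(A-T)}{Z(A)}=\pi(T)\,\frac{P(A-T)}{P(A)}.
\]
Hence $M=\lim_A\sum\nu_A(T)$, summed over the connected $T\subseteq A$ with $|T|\ge2$ and $0\in\bar T$. By~\eqref{eq:Z}, the sets with $0\in T$ contribute $Z(A-0)/Z(A)-1$. This increases to a limit $\kappa-1$. By monotonicity and translation invariance, removing one vertex from any finite subset of $\TT$ multiplies $Z$ by at most $\kappa$.

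\emph{Step 1: a first bound on $\kappa$.} Suppose that the operating edges join every vertex of $A$ to a root or to $0$. Then either all vertices are joined to a root, or the component of $0$ is an island $S\subseteq A$. Thus
\[
\frac{Z(A-0)}{Z(A)}=(1-q^6)\Bigl(1+\sum_{S\subseteq A}\omega_A(S)\Bigr),\qquad
\omega_A(S)=q^L\,\frac{R(\TT[S],p)\,P_{\TT-S}(A-S)}{P(A)}.
\]
If at least one edge of $\partial S$ operates instead, all vertices are joined to a root. So $\omega_A(S)\le q^L/(1-q^L)\le q^L/(1-q^6)$, and Lemma~\ref{lem:ising} gives $\kappa-1\le\sum_{|S|\ge2}2^{-L}<0.024$.

\emph{Step 2: a sharper bound for one island.} Let $r$ be a boundary vertex of $S$ with the smallest $c_r$, and let $\TT'=\TT-\partial S$. The numerator of the fraction in $\omega_A(S)$ equals
\[
P_{\TT'}(A-r)=Z_{\TT'}(A-r)\prod_{v\in A-r}(1-q^{6-c_v}).
\]
Let $A'$ be $A$ without the boundary vertices of $S$. A subset of $A'$ induces the same graph in $\TT'$ as in $\TT$. Its degrees in $\TT'$ are no larger, so its weight $z$ is no smaller. Lemma~\ref{lem:series} gives
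\[
Z_{\TT'}(A-r)\le Z_{\TT'}(A')\le Z_{\TT}(A')\le\kappa^bZ_{\TT}(A).
\]
Once $A$ contains all ends of $\partial S$, we therefore have
\[
(1-q^6)\,\omega_A(S)\le B(S;q,\kappa):=q^L\kappa^b\prod_{v\ne r}\frac{1-q^{6-c_v}}{1-q^6}.
\]
Dominated convergence, justified by Step 1, yields
\begin{equation}\label{eq:self}
\kappa-1\le\sum_SB(S;q,\kappa)-q^6 .
\end{equation}

\emph{Step 3: reduction to $q=1/2$.} For $1\le c\le5$, the derivative of $\log(1-q^{6-c})$ with respect to $\log q$ is at least $-(6-c)/(2^{6-c}-1)\ge-c/5$. For fixed $\kappa$, the corresponding derivative of $\log B$ is thus at least $L-(2L-c_r)/5$. This is at least $7$ when $|S|\ge2$, and then $B(S;q,\kappa)\le t^7B(S;1/2,\kappa)$.

For $S=\{0\}$ we use $(1-q^5)/(1-q^6)\le1-t^5/63$. By convexity the sixth power of this number is at most $1-(1-(62/63)^6)t^5$. Hence $B(\{0\};q,\kappa)-q^6\le(\kappa-1)/64-0.00143\,t^{11}$. So~\eqref{eq:self} gives
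\begin{equation}\label{eq:self2}
\tfrac{63}{64}(\kappa-1)\le t^7\,\Sigma(\kappa)-0.00143\,t^{11},\qquad \Sigma(\xi):=\sum_{|S|\ge2}B(S;1/2,\xi).
\end{equation}

\emph{Step 4: estimating $\Sigma$.} For $q=1/2$ the factor of a vertex with $c_v=c$ is $f_c=(64-2^c)/63$. This sequence is log-concave with $f_0=1$. Hence
\[
f_{c+c'}\le f_cf_{c'},\qquad f_c\le f_2(f_2/f_1)^{c-2},\qquad f_c\le f_2(f_3/f_2)^{c-2}.
\]
We split every $c_v$ into runs, and apply the second inequality to the outer runs and the third to the inner runs. For $|S|\ge2$ this gives
\begin{equation}\label{eq:runs}
\prod_{v\notin S}f_{c_v}\le f_1^6f_2^{L/2-3},\qquad \prod_{v\in S}f_{c_v}\le(f_3/f_2)^6f_2^{L/2-3}.
\end{equation}
The first bound and $b\le L/2-3$ show that $B(S;1/2,1.024)\le2^{-L}$. So $\Sigma(1.024)<0.024$. The first bound also gives the values in Table~\ref{tbl:small}, which sum to $0.003768$.

\begin{table}[ht]
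\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
shape & number & $L$ & $b$ & $\prod_{v\in S-r}f_{c_v}$ & contribution at most\\
\hline
edge & 6 & 10 & 2 & $f_5$ & 0.002478\\
triangle & 6 & 12 & 3 & $f_4^2$ & 0.000678\\
induced path on three vertices & 27 & 14 & 3 & $f_5^2$ & 0.000323\\
rhombus & 12 & 14 & 4 & $f_3f_4^2$ & 0.000289\\
\hline
\end{tabular}
\caption{The small islands other than $\{0\}$ and their contributions to $\Sigma(1.005)$.}
\label{tbl:small}
\end{table}

For a large island we claim that $\prod_{v\in S-r}f_{c_v}\le\frac98(f_3/f_2)^6f_2^{L/2-3}$. If $c_r\le3$, this follows from~\eqref{eq:runs} and $f_3=8/9$. Otherwise every boundary vertex has at most two neighbors in $S$. Then $S$ has no other vertices and is an induced path on $j\ge4$ vertices, with $L=4j+2$. The product is $f_5^2f_4^{j-3}$, and the claim follows from $f_4\le f_2^2$ and $f_5^2<\frac98(f_3/f_2)^6f_2^4$. Thus every large island satisfies
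\[
B(S;1/2,1.005)\le\frac98\Bigl(\frac{f_1f_3}{f_2^2}\Bigr)^6\,1.005^{-3}\Bigl(\frac{f_2\sqrt{1.005}}2\Bigr)^L\le0.892\cdot0.4774^L.
\]
By Lemma~\ref{lem:ising} the large islands contribute less than $0.00251$. Altogether $\Sigma(1.005)<0.0063$.

\emph{Step 5: the final bound on $\kappa$.} For $a\ge0.0063$ the function $at^2-0.00143\,t^6$ increases on $[0,1]$. So~\eqref{eq:self2} shows that
\begin{equation}\label{eq:self3}
\tfrac{63}{64}(\kappa-1)\le t^5(a-0.00143)\qquad\text{whenever } a\ge\max\{\Sigma(\kappa),0.0063\}.
\end{equation}
Suppose that $1.005\le\kappa\le1.024$. Since $\Sigma$ is convex, we may take for $a$ the linear interpolation between $0.0063$ at $1.005$ and $0.024$ at $1.024$. But $a-0.00143<\frac{63}{64}(\kappa-1)$ at both endpoints, and hence on the whole interval. This contradicts~\eqref{eq:self3}. By Step 1 we conclude that $\kappa<1.005$. Now $a=0.0063$ gives $\kappa-1\le0.00495\,t^5$.

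\emph{Step 6: holes.} It remains to treat the sets $T$ with $0\in\bar T-T$. The product $\pi(T)P(A-T)$ is the probability that $T$ is the only trap in $A$. On this event let $S$ be the set of vertices that reach no root, and let $U$ be the hole of $T$ that contains $0$. Then $U$ is an island, and $S\supseteq\bar T$ is a large island. No open arc enters $U$, and every vertex of $S$ reaches every neighbor of $U$.

For given $S$ and $U$ fix one such neighbor. The last two events concern only arcs inside $S$. One is decreasing and the other increasing, so by Harris' inequality they occur together with probability at most $q^{L(U)}R(\TT[S],p)$. Independently of them, no open arc leaves $S$, and all vertices of $A-S$ reach a root in $\TT-S$. Hence
\[
\lim_A\sum_{T:\,0\in\bar T-T}\nu_A(T)\le\sum_U2^{-L(U)}\cdot\limsup_A\sum_{S\text{ large}}\omega_A(S)\le0.039\cdot\tfrac{64}{63}\cdot0.00251\,t^7<0.0001\,t^5 .
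\]
Together with Step 5 this gives $M\le0.0051\,t^5$.
\end{proof}

For the lower bound we need triangulations with few defects and no thin tubes. Subdivided icosahedra will do for $n=10j^2+2$. For every large $n$, Lou, O and Zhai~\cite[Lemma 3.1]{loz} construct a triangulation $G_n$ on $n$ vertices whose only defects are twelve vertices of degree five. It is glued from two convex lattice hexagons with all sides of length $\Theta(\sqrt n)$, and its defects are the centers of disjoint cones of radius $\Theta(\sqrt n)$. In $G_n$ there are $O(j^2)$ edges within distance $j$ of a defect. An edge at distance $j$ from the nearest defect has a neighborhood of radius $\Omega(j)$ that is isomorphic to one in $\TT$.

\begin{lemma}\label{lem:lower}
We have $\log R(G_n,p)=n\log\rho(p)+O(1)$, uniformly for $1/2\le p<1$.
\end{lemma}

\begin{proof}
For a finite graph $H$, select every edge with probability $q$, and let $Q_H(q)$ be the probability that the selected edges form a forest. By planar duality, $R(G_n,p)=Q_H(q)$ for the dual $H$ of $G_n$. Conditioned on obtaining a forest, let $\chi_H(e,q)$ be the probability that the ends of $e$ are joined by selected edges other than $e$. Differentiation gives
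\begin{equation}\label{eq:diff}
\frac{d}{dq}\log Q_H(q)=-\frac1{1-q}\sum_e\chi_H(e,q).
\end{equation}

Suppose that the ball of radius $j$ around $e$ is a ball of the honeycomb lattice. Give the edges independent uniform labels in $[0,1]$. Sample the forest edge by edge, selecting an edge if its label is below its conditional probability. This probability never exceeds $q\le1/2$. First sample the edges outside the ball. Then explore the set $W$ of vertices that are joined to the boundary of the ball by edges with labels at most $1/2$, sampling all edges at these vertices. No edge from $W$ to the rest $K$ of the ball is selected. So the forest in $K$ has the law belonging to the graph $K$ alone, and the law of $K$ does not depend on $H$.

Bond percolation on the honeycomb lattice has critical probability $1-2\sin(\pi/18)>1/2$, and below it connection probabilities decay exponentially~\cite{gperc}. Hence $e$ lies in $K$ with probability $1-O(\gamma^j)$ for an absolute $\gamma<1$. It follows that $\chi_H(e,q)=\chi(q)+O(\gamma^j)$ for a function $\chi$ that does not depend on $H$.

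Put $J=\int_0^q\chi(s)/(1-s)\,ds$. In the dual of $G_n$ the errors sum to $O(1)$, so~\eqref{eq:diff} gives $\log R(G_n,p)=-3nJ+O(1)$. For a hexagon $A\subset\TT$, the probability $P(A)$ equals $Q_H(q)$, where $H$ is the union of the honeycomb cells around the vertices of $A$. The same argument gives $\log P(A)=-3|A|J+O(\sqrt{|A|})$. By~\eqref{eq:rho}, $-3J=\log\rho(p)$.
\end{proof}

Lemmas~\ref{lem:upper}, \ref{lem:M} and~\ref{lem:lower} combine to our main result.

\begin{theorem}\label{thm:main}
Let $1/2\le p<1$ and $n\ge4$. Every planar graph $G$ with $n$ vertices satisfies $R(G,p)\le\frac65\rho(p)^n$. This is sharp up to a constant factor, that is, $R_n(p)=\Theta(\rho(p)^n)$. Every graph that attains $R_n(p)$ is a triangulation in which the number of vertices of degree other than six is bounded in terms of $p$ alone.

In particular, a planar graph with $n$ vertices has fewer than $\sigma^n/50$ connected spanning subgraphs, and $C(n)=\Theta(\sigma^n)$, where $\sigma=8\rho(1/2)$ is the growth constant of the triangular lattice.
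\end{theorem}

Every nontrivial cluster has $\sum_i|\bar T_i|\ge3$, so $3\zeta\le\psi\le3\zeta+(M-6\zeta)/3$. For $p=1/2$ this gives the rigorous bounds $7.859<\sigma<7.870$, in agreement with the numerical values of~\cite{cs}.

\section{Further bounds and future work}

Since the constants in Lemmas~\ref{lem:upper} and~\ref{lem:lower} are uniform in $p$, we can also prescribe the number of edges. Let $N_k(G)$ count the connected spanning subgraphs of $G$ with $k$ edges.

\begin{corollary}
For every planar graph $G$ with $n$ vertices and every $k$ with $2n\le k\le3n-6$, we have $N_k(G)=O(n)\cdot N_k(G_n)$.
\end{corollary}

\begin{proof}
We may assume that $G$ is a triangulation. Put $m=3n-6$ and $N_j=N_j(G_n)$. A connected graph with $k$ edges has at least $k-n+1$ edges that are not bridges. So $(k-n+1)N_k\le(m-k+1)N_{k-1}$, and hence $N_{k-1}\ge N_k$. Choose $p\ge1/2$ with $p/q=N_{k-1}/N_k$. The sequence $N_j$ is log-concave~\cite{ahk}, so $N_kp^kq^{m-k}$ is a largest term of $R(G_n,p)$. The claim follows from $N_k(G)p^kq^{m-k}\le R(G,p)=O(R(G_n,p))$.
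\end{proof}

Lemma~\ref{lem:cover} also applies to forests, by way of the dual graph. The resulting bound is the analogue for forests of the bound $(16/3)^n$ that Rib\'o and Rote~\cite{ribo} obtained for spanning trees from a theorem of McKay~\cite{mckay}.

\begin{theorem}\label{thm:forests}
A planar graph with $n\ge4$ vertices has at most $2\beta^{n-2}$ forests, where $\beta=(11+5\sqrt5)/4<5.5451$.
\end{theorem}

\begin{proof}
It suffices to treat a triangulation. Its dual is a cubic graph on a set $V$ of $2n-4$ vertices, and the number of forests is $2^{3n-6}P(V-r)$ with $p=1/2$. For this $p$, the exploration argument of Section~\ref{sec:arcs} also works for a uniformly random orientation. So in any cubic graph $P(A)$ is at most the probability that $A$ contains no sink. By inclusion--exclusion this is $I_A(1/8)$, where $I_A(x)=\sum(-x)^{|U|}$ is summed over the independent sets $U\subseteq A$.

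For $0\le x\le1/8$ let $y\in[1,\sqrt5-1]$ be defined by $x=(y-1)/y^3$. It is the least solution $y\ge1$ of $y=1/(1-xy^2)$. Splitting the independent sets according to whether they contain $v$ gives $I_{A-v}/I_A=1/(1-x\prod_ia_i)$. Here each $a_i$ is a ratio of the same kind, for a neighbor of $v$ that has at most two remaining neighbors. By induction all $I_A$ are positive, the $a_i$ lie in $[1,y]$, and $I_{A-v}/I_A\le1/(2-y)<2$.

Take towers of two-sheeted covers, with $N$ sheets and vertex set $\tilde V$, whose girth tends to infinity. Removing the $N$ lifts of $r$ one at a time, Lemma~\ref{lem:cover} gives $P(V-r)^N\le2^NI_{\tilde V}(1/8)$. The recursion for the ratios is monotone and runs on a tree to a growing depth. So $I_{\tilde V-v}/I_{\tilde V}\to1/(2-y)$, uniformly in $v$. Since $-xI_{\tilde V}'=\sum_v(I_{\tilde V-v}-I_{\tilde V})$, we get
\[
-\frac{\log I_{\tilde V}(1/8)}{|\tilde V|}\longrightarrow\int_0^{1/8}\frac{y-1}{2-y}\,\frac{dx}x=\frac12\log\bigl(y^3(2-y)\bigr)\Big|_{y=\sqrt5-1}=\frac12\log\frac8\beta .
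\]
Hence $P(V-r)\le2(\beta/8)^{n-2}$.
\end{proof}

We conjecture that $R_n(p)^{1/n}$ tends to the lattice value for every $p\in(0,1)$. The arguments of Lemmas~\ref{lem:series}--\ref{lem:copy} do not use $p\ge1/2$, except through the finiteness of $M$. The restriction comes from the charging scheme, which gives up every nontrivial cluster that meets a defect, and from our estimate of $M$. For small $p$, and in particular in the limit of spanning trees, large clusters carry too much weight to be given up. One would have to compare the clusters that surround a defect with those of the lattice.

We also expect the triangular lattice to maximize the growth rate of the number of forests. The remaining gap in Theorem~\ref{thm:forests} comes from the faces of the dual graph, all of which are opened by the covers. A sharp bound requires an argument that unrolls the tubes but keeps the contribution of the short faces.

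\end{document}
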